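\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{definition}[theo]{Definition}
\newcommand{\sq}{\sqrt{\neg}\,}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gd}{\triangleright}

\begin{document}

\title{Finite Axiomatization of Quantum Computational Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a finite calculus for quantum computational logic in its
original language of negation, Toffoli conjunction and square root of
negation. The calculus is sound and complete for the comparison of
probabilistic truth values, also under finitely many hypotheses. This answers
a question of Cattaneo, Dalla Chiara, Giuntini and Leporini. The construction
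extends to generalized computational schemes, including any register with
finitely many algebraic gates and a tomographically complete set of algebraic
readings. We also prove two limits: finitely many axioms with only the
standard rules do not suffice, and a qutrit with two non-commuting readings
has no finite calculus that is complete under hypotheses.
\end{abstract}

\begin{small}
\centerline{\em Key words: quantum computational logic; probabilistic truth
values; finite axiomatizability}
\end{small}

\section{Introduction}

Quantum computational logics interpret sentences as states of a register and
connectives as gates. The truth value of a sentence is the probability of
reading $1$, and one sentence implies another when its truth value is never
larger. The basic system, QCL, was introduced in 2002 by Cattaneo, Dalla
Chiara, Giuntini and Leporini \cite{CDGL}, who asked whether it can be
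axiomatized. The question is repeated in \cite{DGL}. Holik, Sergioli, Freytes
and Plastino \cite{HSFP} later extended probabilistic truth values to
arbitrary gates, readings and orthomodular lattices. They outlined an
axiomatic framework for these \emph{generalized computational schemes}, but
gave no calculus or completeness theorem.

Since truth values are polynomials, validity in QCL is decidable by Tarski's
theorem. The problem is therefore to find a \emph{finite} set of axioms and
rules in the language of the logic. The difficulty is that this language has
the operations $xy$ and $1-x$, but no addition, lattice operations or
implication.

Earlier answers enlarge the language. The calculi of \cite{DF,BL,FD} add
\L ukasiewicz connectives. The closest to our work is that of Freytes and
Domenech \cite{FD}, which addresses the same question. It uses the truncated
sum, which is not a quantum operation. Its consequence relation preserves
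probability one, and its completeness theorem refers to an abstract class of
algebras. Exogenous quantum logic \cite{MS} uses an oracle for real
arithmetic. When a sum is present, product logics are well understood: the
standard product MV-algebra generates a finitely axiomatizable quasivariety
\cite{Montagna}, and the Positivstellensatz gives completeness for polynomial
probability logic \cite{IIMM} and polynomial Lawvere logic \cite{BMPP}. We
borrow this use of the Positivstellensatz. All these calculi use the sum in
their derivations, so they do not restrict to QCL. As far as we know, the
question has remained open for the original language.

We prove three results.
\begin{itemize}
\item Every computational logic whose truth tables are described by finitely
many weak polynomial inequalities has a finite calculus that is sound and
complete for its intended semantics (Theorem \ref{t:main}). The calculus uses
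no extra connectives, side conditions or infinitary rules. This covers QCL,
with or without the Hadamard gate, and a large class of the schemes of
\cite{HSFP}.
\item For QCL, no set of axioms in boundedly many atoms is complete if the
only rules are reflexivity, transitivity, contraposition and monotonicity
(Theorem \ref{t:nobasis}). Results of this kind are known in languages with a
sum, for ordered rings \cite{Isbell} and for the standard disk algebra
\cite{KPGL}.
\item The hypothesis on truth tables cannot be omitted, even for a
three-dimensional quantum system (Theorem \ref{t:qutrit}).
\end{itemize}
The main idea is to treat a comparison $\alpha\leq\beta$ as the real number
$p(\beta)-p(\alpha)$. Negation and the Toffoli gate can multiply such numbers
exactly. They can also add them approximately, with an error bounded by any
other such number. To derive a comparison, we take a power of that same
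comparison as the error bound.

Section \ref{s:logics} defines the logics, Section \ref{s:tables} introduces
their truth tables, and Section \ref{s:examples} gives examples. We develop
the arithmetic in Section \ref{s:arith} and the calculus in Section
\ref{s:axiom}. Section \ref{s:limits} contains the negative results, and
Section \ref{s:concl} our conclusions.

\section{Logics Associated with Probabilistic Truth Values}\label{s:logics}

\subsection{Sequents and Calculi}

\begin{definition}
A \emph{computational logic} consists of an algebra with finitely many
nonempty sorts and finitely many operations, and a map $p$ from one
distinguished sort to $[0,1]$. Variables are called \emph{atoms}, terms of the
distinguished sort are called \emph{formulas}, and assignments of elements to
the atoms are called \emph{realizations}. We require operations $\wedge$ and
$\neg$ on the distinguished sort with
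\[
p(\alpha\wedge\beta)=p(\alpha)p(\beta),\qquad p(\neg\alpha)=1-p(\alpha),
\]
and a formula $\iota$ whose truth value is $1/2$ in every realization.
\end{definition}

We write $\alpha\beta$ for $\alpha\wedge\beta$. Unbracketed products are
associated to the left.

A \emph{sequent} is a pair of formulas $a=(\alpha,\beta)$, also written
$\alpha\leq\beta$. Its \emph{value} in a realization is
\[
[a]=p(\beta)-p(\alpha)\in[-1,1],
\]
and it \emph{holds} if $[a]\geq0$. We write $\Gamma\models a$ if $a$ holds in
every realization in which all members of $\Gamma$ hold. A sequent is
\emph{valid} if it holds in every realization.

A \emph{rule} $a_1,\dots,a_k\,/\,a$ is \emph{sound} if
$a_1,\dots,a_k\models a$. Axioms are the case $k=0$. A \emph{calculus} is a
set of sound rules, and $\Gamma\vdash a$ means that $a$ is obtained from
$\Gamma$ by substitution instances of these rules. The calculus is
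\emph{complete} if $\Gamma\models a$ implies $\Gamma\vdash a$ for every finite
$\Gamma$.

\subsection{The Logic QCL}

QCL has one sort, the density operators on the spaces
$\bigotimes^n\mathbb{C}^2$. The value $p(\rho)$ is the probability of reading
$1$ on the last qubit. The connectives $\neg$ and $\sq$ apply NOT and its
square root to that qubit, and
\[
\rho\wedge\sigma=T(\rho\otimes\sigma\otimes|0\rangle\langle0|)T,
\]
where the Toffoli gate $T$ is controlled by the last qubits of $\rho$ and
$\sigma$. We take $\iota=\sq(q_0\wedge q_0)$ for a fixed atom $q_0$. The
logical consequences of \cite{CDGL} are the valid sequents. Our results also
hold if one adds the constant $\mathbf{f}=|0\rangle\langle0|$, the Hadamard
gate $H$ on the last qubit, or both.

The restriction to finite $\Gamma$ is unavoidable. For an atom $q$, the
sequents $q\leq\iota^k$, $k\geq1$, together entail $q\leq\iota q$, but no
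finite subset of them does.

\subsection{Generalized Computational Schemes}

A scheme $\langle\mathcal{L};\mathcal{C};G\rangle$ in the sense of \cite{HSFP}
consists of an orthomodular lattice, a set of states on it, and a set of gates
acting on these states through automorphisms. Assume that $G$ is finite, and
choose a finite set $\mathcal{R}\subseteq\mathcal{L}$ of readings.

The associated logic has two sorts, $\mathcal{C}$ and $[0,1]$. Each gate is an
operation $\mathcal{C}\to\mathcal{C}$, and each reading $X$ is the operation
$\nu\mapsto\nu(X)$. The sort $[0,1]$ carries $\wedge$, $\neg$ and a constant
$\iota$, and $p$ is the identity. Thus a conjunction feeds the answers of two
independent runs into a Toffoli gate.

Let $U$ and $V$ be circuits over $G$. The relation $U\leq^{\nu}_{X}V$ of
\cite{HSFP} says that the sequent $X(Ux)\leq X(Vx)$ holds at $x=\nu$, and
$U\leq_XV$ says that it is valid. If $\mathcal{R}$ separates states, then
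$U\equiv^{\nu}V$ is expressed by finitely many such sequents, and $U\equiv V$
by their validity.

\section{Probabilistic Truth Tables}\label{s:tables}

It is suggested in \cite{HSFP} that the probabilities of a suitable family of
readings should replace classical truth tables. The following definition
states what we need from such a family. Call a subset of $\mathbb{R}^k$
\emph{basic} if it is the solution set of finitely many inequalities
$f\geq0$, with each $f$ an integer polynomial.

\begin{definition}\label{d:tables}
Choose for each sort finitely many formulas $\omega_1(x),\dots,\omega_k(x)$
with no atom other than an atom $x$ of that sort. For the sort of formulas,
$\omega_1(x)$ must be $x$. The \emph{table} of an element $\rho$ is
$t(\rho)=(p(\omega_i(\rho)))_{i\leq k}$. The logic has \emph{basic truth
tables} if this choice can be made so that:
\begin{enumerate}
\item For each sort, the set of tables is basic.
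\item For each operation $F$, the table of $F(\rho_1,\dots,\rho_n)$ depends
only on the tables of the $\rho_i$, and the graph of this function of tables
is basic.
\end{enumerate}
\end{definition}

Apply the inequalities in the first condition to the formulas $\omega_i(x)$,
and those in the second to the formulas $\omega_i(x_j)$ and
$\omega_i(F(x_1,\dots,x_n))$. This gives finitely many \emph{laws}
\[
f(p(\gamma_1),\dots,p(\gamma_k))\geq0,
\]
true in every realization. They are not sequents, since $f$ involves sums.

Let $\mathcal{A}$ be the integer polynomial ring with a variable $x_\gamma$
for each formula $\gamma$. A substitution instance of a law gives a polynomial
$f(x_{\gamma_1},\dots,x_{\gamma_k})$, and a sequent $a=(\alpha,\beta)$ gives
$\bar a=x_\beta-x_\alpha$. Let $\mathcal{P}_\Gamma$ be the least subset of
$\mathcal{A}$ that contains all squares and is closed under addition,
multiplication by instances of laws, and multiplication by $\bar a$ for
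$a\in\Gamma$.

We use the Krivine--Stengle Positivstellensatz \cite{Krivine,Stengle} in the
following form, which is \cite[Proposition 4.4.1]{BCR} for an integer
polynomial ring. Let $f,g_1,\dots,g_r$ be integer polynomials, with $f\geq0$
at every real point where all $g_i\geq0$. Then $s_1f=f^{2m}+s_2$ for some
$m\geq1$, where $s_1$ and $s_2$ are sums of squares of integer polynomials
multiplied by products of the $g_i$.

\begin{lem}\label{l:cert}
Suppose that the logic has basic truth tables, $\Gamma$ is finite and
$\Gamma\models u$. Then $s_1\bar u=\bar u^{2m}+s_2$ for some $m\geq1$ and
$s_1,s_2\in\mathcal{P}_\Gamma$.
\end{lem}

\begin{proof}
As the $g_i$ take the polynomials $\bar a$ for $a\in\Gamma$, the laws of the
first kind for each atom in $\Gamma\cup\{u\}$, and the laws of the second kind
for each of the other subterms. Consider a real point where all $g_i\geq0$. It
prescribes a table for each subterm. Assign to each atom an element with the
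prescribed table. By induction, every subterm then has its prescribed table,
so $p(\gamma)=x_\gamma$ for each subformula $\gamma$. This realization
satisfies $\Gamma$, hence $\bar u\geq0$ at the point. The Positivstellensatz
now applies.
\end{proof}

\section{Examples of Basic Truth Tables}\label{s:examples}

\subsection{QCL and Its Extensions}\label{s:qcltables}

In QCL take $t(\rho)=(p(\rho),p(\sq\rho))$. These are two rescaled Bloch
coordinates of the last qubit, so the tables form the disk
\begin{equation}\label{e:disk}
(x-\tfrac12)^2+(y-\tfrac12)^2\leq\tfrac14 .
\end{equation}
Pure qubits already fill the disk, so the pure semantics of \cite{CDGL} gives
the same consequence relation. The operations act by
\[
\neg(x,y)=(1-x,1-y),\quad \sq(x,y)=(y,1-x),\quad
(x,y)\wedge(x',y')=(xx',\tfrac12),
\]
and $\mathbf{f}$ has table $(0,\frac12)$; see \cite{CDGL,DGL}. Hence QCL has
basic truth tables.

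With the Hadamard gate, add the entry $p(H\rho)$. The tables then form a ball.
Each unary connective permutes the three entries and complements some of them,
and a conjunction has table $(xx',\frac12,\frac12)$.

The \L ukasiewicz gate of \cite{FD} also fits Definition \ref{d:tables}.
Indeed, $z=\min(1,x+x')$ is defined by $z\leq1$, $z\leq x+x'$ and
$(1-z)(x+x'-z)=0$.

\subsection{Registers and Finite Lattices}\label{s:registers}

Let $\mathcal{C}$ be the set of density operators on $\mathbb{C}^d$. Suppose
that the gates and readings have algebraic entries, and that $\mathcal{R}$ is
\emph{tomographically complete}, meaning that it spans the Hermitian matrices.
Take $t(\rho)=(\Tr(\rho X))_{X\in\mathcal{R}}$. Then $\rho$ is a linear
function of its table, and gates act linearly on tables. The set of tables is
defined by affine equations and by the nonnegativity of the principal minors
of $\rho$.

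For the Toffoli and Hadamard gates, with the projections onto $|j\rangle$,
$|j\rangle+|k\rangle$ and $|j\rangle+i|k\rangle$ as readings, all coefficients
are rational. The truth tables are then basic.

In general the coefficients lie in a real number field $\mathbb{Q}[\theta]$
with $0<\theta<1$. If $\theta$ is irrational, we include in the language a
constant with truth value $\theta$, and list it as one more entry of the
table. This entry is fixed by a minimal polynomial and a rational interval,
and the coefficients are polynomials in it. So the truth tables are again
basic.

Finally, let $\mathcal{L}$ be a finite orthomodular lattice that admits a
state, let $\mathcal{C}$ consist of all its states, and put
$\mathcal{R}=\mathcal{L}$. The tables form a rational polytope, and gates
permute their entries. This example includes classical registers.

\section{The Arithmetic of Sequents}\label{s:arith}

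This section applies to every computational logic. In calculations we let a
formula stand for its truth value. In estimates we also let a sequent stand
for its value.

\subsection{Exact Products}

For sequents $a=(\alpha,\alpha')$, $b=(\beta,\beta')$ and a formula $\gamma$,
put
\begin{gather*}
-a=(\alpha',\alpha),\qquad \gamma a=(\gamma\alpha,\gamma\alpha'),\\
a*b=\bigl(\neg(\alpha\beta)\,\neg(\alpha'\beta'),\
\neg(\alpha\beta')\,\neg(\alpha'\beta)\bigr),
\end{gather*}
and write $a^2=a*a$. Clearly $[-a]=-[a]$ and $[\gamma a]=\gamma[a]$. Moreover
$[a*b]=[a][b]$, because
\[
(1-\alpha\beta')(1-\alpha'\beta)-(1-\alpha\beta)(1-\alpha'\beta')
=(\alpha'-\alpha)(\beta'-\beta).
\]

\subsection{Approximate Sums}

The sequent $(\alpha\beta,\alpha'\beta')$ has value $\beta'[a]+\alpha[b]$.
This is a sum with unequal weights. To make the weights nearly equal we use
the identity
\begin{equation}\label{e:shift}
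\varphi'(1-\varphi\gamma)-\varphi(1-\varphi'\gamma)=\varphi'-\varphi ,
\end{equation}
which moves both sides of a sequent without changing its value.

\begin{lem}\label{l:sum}
There are sequents $\Sigma_h(a,b)$ and $\Delta_h(a,b)$, given by fixed terms
in the six formulas of $a$, $b$ and $h$, such that in every realization:
\begin{enumerate}
\item $[\Delta_h(a,b)]\neq0$ if and only if $[h]\neq0$.
\item $[\Sigma_h(a,b)]=[\Delta_h(a,b)]\,([a]+\mu[b])$ for a real number $\mu$
with $|\mu-1|\leq|[h]|/4$.
\end{enumerate}
\end{lem}

\begin{proof}
For $h=(\chi,\chi')$ put
\[
\varphi=\iota\,\neg(\iota^6\chi'),\qquad
\varphi'=\iota\,\neg(\iota^6\chi),\qquad \hat h=(\varphi,\varphi').
\]
Then $0<\varphi,\varphi'\leq\frac12$, and $\eta:=[\hat h]=[h]/128$. Write
$\hat h*a=(\alpha,\alpha')$ and $\hat h*b=(\beta,\beta')$, so that
$|\alpha'-\alpha|\leq|\eta|$ and $|\beta'-\beta|\leq|\eta|$. Define
\begin{align*}
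(\kappa,\kappa')&=\bigl(\neg(\varphi\alpha'),\neg(\varphi\alpha)\bigr)*
\bigl(\varphi\,\neg(\varphi'\beta),\varphi'\,\neg(\varphi\beta)\bigr),\\
(\lambda,\lambda')&=\bigl(\neg(\varphi\beta'),\neg(\varphi\beta)\bigr)*
\bigl(\varphi\,\neg(\varphi'\alpha),\varphi'\,\neg(\varphi\alpha)\bigr),\\
\Sigma_h(a,b)&=(\kappa\lambda,\kappa'\lambda'),\qquad
\Delta_h(a,b)=(\varphi\lambda')\,\hat h^2 .
\end{align*}
By (\ref{e:shift}), $\kappa'-\kappa=\varphi\eta^2[a]$ and
$\lambda'-\lambda=\varphi\eta^2[b]$. Therefore
\[
[\Sigma_h(a,b)]=\varphi\eta^2(\lambda'[a]+\kappa[b]),\qquad
[\Delta_h(a,b)]=\varphi\eta^2\lambda' .
\]

Consider the product that defines $(\kappa,\kappa')$. Both sides of its first
factor are within $|\eta|$ of $1-\varphi\alpha$. Both sides of its second
factor are at most $\frac12$ and within $|\eta|$ of $\varphi(1-\varphi\beta)$.
Hence $\kappa=(1-\xi)(1-\xi')$, where $\xi,\xi'\in[0,\frac12]$ are within
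$2|\eta|$ of
\[
\varphi(1-\varphi\alpha)(1-\varphi\beta).
\]
This number is symmetric in $\alpha$ and $\beta$, so $\lambda'$ has a
description of the same kind. It follows that $\lambda'\geq\frac14$ and
$|\kappa-\lambda'|\leq8|\eta|$. Both claims hold with $\mu=\kappa/\lambda'$,
since $|\mu-1|\leq32|\eta|=|[h]|/4$.
\end{proof}

\subsection{Fractions}

We remove the factor $\Delta_h$ by passing to fractions. A \emph{fraction} is
a pair of sequents $X=(n_X,d_X)$. It is \emph{defined} in a realization if
$[d_X]\neq0$, and its value is then $v(X)=[n_X]/[d_X]$. Note that
$|v(X)|\leq1/|d_X|$.

Fix a sequent $e$, the \emph{precision}, and put
\begin{gather*}
\zero=((\iota,\iota),e),\qquad \one=(e,e),\qquad -X=(-n_X,d_X),\\
\gamma X=(\gamma n_X,d_X),\qquad a*X=(a*n_X,d_X),\qquad X^2=(n_X^2,d_X^2).
\end{gather*}
These have exactly the values that the notation suggests. For the sum, let
$a=n_X*d_Y$, $b=n_Y*d_X$ and $h=(e*d_X*d_Y)^2$, and put
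\[
X+Y=\bigl(\Sigma_h(a,b),\ \Delta_h(a,b)*d_X*d_Y\bigr),\qquad X-Y=X+(-Y).
\]
If $[e]\neq0$, all these operations take defined fractions to defined
fractions. Lemma \ref{l:sum} gives $v(X+Y)=v(X)+\mu\,v(Y)$ with
$|\mu-1|\leq e^2d_X^2d_Y^2/4$. Hence
\begin{equation}\label{e:error}
|v(X+Y)-v(X)-v(Y)|\leq\tfrac14e^2|d_X|\leq\tfrac14e^2 .
\end{equation}

Two fractions can be compared by one sequent. Given a sequent $c$, put
\[
W=\bigl(c^2*(Y-X)\bigr)+(e^2*\one),\qquad J_c(X,Y)=n_W*d_W .
\]
Suppose that $[e]\neq0$ and that $X$ and $Y$ are defined. Then $J_c(X,Y)$
holds exactly when $v(W)\geq0$. Two uses of (\ref{e:error}) give
\begin{equation}\label{e:compare}
\begin{aligned}
c^2(v(X)-v(Y))\leq\tfrac12e^2\ &\Longrightarrow\ J_c(X,Y)\text{ holds}\\
&\Longrightarrow\ c^2(v(X)-v(Y))\leq\tfrac32e^2 .
\end{aligned}
\end{equation}

\section{Axiomatization of the Computational Logics}\label{s:axiom}

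Fix a logic with basic truth tables. We first describe an auxiliary system for
reasoning about fractions, and then translate it into rules for sequents.

\subsection{An Auxiliary System}

\emph{Expressions} are built formally from $\zero$ and $\one$ by the
operations $-X$, $X+Y$, $X^2$, $\gamma X$ and $a*X$. An expression does not
mention the precision. It denotes a fraction once $e$ has been chosen. The
auxiliary system derives judgements $X\lesssim Y$, and $X\approx Y$
abbreviates the judgements in both directions. Its axioms are:
\begin{itemize}
\item[(A1)] $X+Y\approx Y+X$,\quad $(X+Y)+Z\approx X+(Y+Z)$,\\
$X+\zero\approx X$,\quad $X-X\approx\zero$.
\item[(A2)] $\gamma(X+Y)\approx\gamma X+\gamma Y$,\quad
$\gamma(\delta X)\approx\delta(\gamma X)$,\\
$(\gamma\delta)X\approx\gamma(\delta X)$,\quad $\iota X+\iota X\approx X$.
\item[(A3)] $(\alpha,\beta)*X\approx\beta X-\alpha X$,\quad
$(a*b)*X\approx a*(b*X)$.
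\item[(A4)] $\zero\lesssim X^2$,\quad $\zero^2\lesssim\zero$,\\
$(X\pm\gamma\one)^2\lesssim
\bigl(X^2\pm(\gamma X+\gamma X)\bigr)+\gamma(\gamma\one)$, with matching
signs.
\end{itemize}
Its rules are:
\begin{itemize}
\item[(A5)] From $X\lesssim Y$ and $Y\lesssim Z$ infer $X\lesssim Z$.
\item[(A6)] From $X\lesssim Y$ infer $X+Z\lesssim Y+Z$ and
$\gamma X\lesssim\gamma Y$.
\item[(A7)] From a hypothesis $a$ and $\zero\lesssim X$ infer
$\zero\lesssim a*X$.
\item[(A8)] For each law, from $\zero\lesssim X$ infer
$\zero\lesssim f(\gamma_1,\dots,\gamma_k)X$.
\end{itemize}
In (A8) we write $f$ as a sum of monomials with coefficients $\pm1$, apply
each monomial to $X$ one factor at a time, and add the results. All items are
schemes, so (A8) covers every substitution instance of the law. Let $M\geq2$
bound the number of monomials in each law.

\begin{lem}\label{l:aux}
Let $\Gamma$ be finite and $\Gamma\models u$. There are an expression $S$ and
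a product $q=u*\dots*u$ such that the auxiliary system, with hypotheses
$\Gamma$, derives
\[
\zero\lesssim S\qquad\text{and}\qquad q^2*\one\lesssim u*S .
\]
\end{lem}

\begin{proof}
Let $V$ be the set of expressions modulo derivable $\approx$, and write
$\langle X\rangle$ for the class of $X$. By (A1), (A5) and (A6), $V$ is a
partially ordered abelian group. By (A2) and (A6), formulas act on it by
commuting endomorphisms, so $V$ is an $\mathcal{A}$-module. By (A3),
$\langle a*X\rangle=\bar a\langle X\rangle$, and $\overline{a*b}$ acts as
$\bar a\bar b$.

Let $\mathcal{Q}=\{f\in\mathcal{A}:f\langle\one\rangle\geq0\}$. This set is
closed under addition. By (A7) and (A8), it is closed under multiplication by
$\bar a$ for $a\in\Gamma$ and by instances of laws.

It also contains every square $f^2$. By (A2), $x_\gamma x_\delta$ acts as
$x_{\gamma\delta}$ and $1$ acts as $2x_\iota$. Hence $f$ acts as a signed sum
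$\pm x_{\gamma_1}\pm\dots\pm x_{\gamma_r}$. Let $f_i$ be the sum of its first
$i$ terms. Put $X_0=\zero$ and $X_i=X_{i-1}\pm\gamma_i\one$, so that
$\langle X_i\rangle=f_i\langle\one\rangle$. By (A4),
$\langle X_0^2\rangle\leq0$, and inductively
\[
\langle X_i^2\rangle\leq
(f_{i-1}^2\pm2x_{\gamma_i}f_{i-1}+x_{\gamma_i}^2)\langle\one\rangle
=f_i^2\langle\one\rangle .
\]
Thus $0\leq\langle X_r^2\rangle\leq f^2\langle\one\rangle$.

We have shown that $\mathcal{P}_\Gamma\subseteq\mathcal{Q}$. Take
$m,s_1,s_2$ from Lemma \ref{l:cert}. Let $q$ have $m$ factors, and choose $S$
with $\langle S\rangle=s_1\langle\one\rangle$. Then $\langle S\rangle\geq0$
and $\langle u*S\rangle-\langle q^2*\one\rangle=s_2\langle\one\rangle\geq0$.
\end{proof}

The auxiliary system is only approximately sound, with a uniform error.

\begin{lem}\label{l:slack}
In any item of (A1)--(A8), replace the expression variables by fractions.
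Consider a realization in which these fractions are defined, $[e]\neq0$, and
the hypothesis $a$ holds in the case of (A7). Let $r\geq0$, and suppose that
$v(X')-v(Y')\leq r$ for each premise $X'\lesssim Y'$. Then the conclusion
$X''\lesssim Y''$ satisfies $v(X'')-v(Y'')\leq M(r+e^2)$.
\end{lem}

\begin{proof}
By (\ref{e:error}), each sum contributes an error of at most $e^2/4$.
Multiplication by a formula or a sequent does not enlarge errors. This gives
the bound $e^2$ for (A1)--(A3), $2r$ for (A5), $r+e^2/2$ for (A6), and $r$ for
(A7). In (A8) the value of $f$ lies in $[0,M]$, which gives $Mr+Me^2/4$.

The first two axioms of (A4) are exact. In the third, the left side has value
$(v(X)\pm\gamma+\varepsilon)^2$, where $|\varepsilon|\leq e^2|d_X|/4$ and
$|v(X)\pm\gamma|\leq2/|d_X|$. It therefore exceeds $(v(X)\pm\gamma)^2$ by at
most $e^2+e^2/16$. The right side contains three sums. The total error is less
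than $2e^2$.
\end{proof}

\subsection{The Calculus}

Write $a\gd b$ for the sequent $a^2*b$. It holds exactly when $[a]=0$ or $b$
holds. Fix $K$ with $4^K\geq5M$, and let $c^+=\iota(\iota(\cdots(\iota c)))$
with $K$ factors $\iota$.

In the following rules, each letter for a sequent stands for two atoms, and
each letter for a fraction stands for four. Once the abbreviations are
expanded, they are ordinary rules in the language of the logic.

\medskip
\noindent\emph{Cancellation rules.}
\begin{itemize}
\item[(C1)] $u\gd((a*b)\gd x)\ /\ u\gd(a\gd(b\gd x))$.
\item[(C2)] $u\gd((\iota a)\gd x)\ /\ u\gd(a\gd x)$.
\item[(C3)] $u\gd(\Delta_h(a,b)\gd x)\ /\ u\gd(h\gd x)$.
\item[(C4)] $u\gd(u\gd x)\ /\ u\gd x$.
\item[(C5)] $u\gd u\ /\ u$.
\end{itemize}

\noindent\emph{Translated rules.} Take an item of (A1)--(A8), with premises
$X_i\lesssim Y_i$, $1\leq i\leq k$, and conclusion $X_0\lesssim Y_0$. Let $d$
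be the $*$-product of $e$ and the denominators of the expression variables in
the item. We include
\[
\frac{u\gd J_c(X_1,Y_1)\quad\cdots\quad u\gd J_c(X_k,Y_k)}
{u\gd\bigl(d\gd J_{c^+}(X_0,Y_0)\bigr)} . \tag{T}
\]
For (A7), the sequent $a$ is one more premise.

\medskip
\noindent\emph{Final rule.} Here the precision $e$ is the sequent
$\iota(c*q)$:
\[
\frac{u\gd J_c(\zero,S)\qquad u\gd J_c(q^2*\one,\,u*S)}
{u\gd\bigl((e*d_S)\gd u\bigr)} . \tag{F}
\]

\begin{theo}\label{t:main}
For every computational logic with basic truth tables, the finitely many rules
(C1)--(C5), (T) and (F) are sound, and $\Gamma\models u$ implies
$\Gamma\vdash u$ for every finite $\Gamma$.
\end{theo}

\begin{proof}
\emph{Soundness.} The cancellation rules are sound by the meaning of $\gd$
and the first part of Lemma \ref{l:sum}.

For (T), suppose that the premises hold. We may assume that $u$ and $d$ have
nonzero values, since otherwise the conclusion holds. Then $[e]\neq0$ and all
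fractions in the rule are defined. If $[c]=0$, the conclusion holds by
(\ref{e:compare}). Otherwise (\ref{e:compare}) lets us apply Lemma
\ref{l:slack} with $r=3e^2/(2c^2)$. This gives
\[
(c^+)^2\bigl(v(X_0)-v(Y_0)\bigr)\leq4^{-K}M\bigl(\tfrac32+c^2\bigr)e^2
\leq\tfrac12e^2 ,
\]
so the conclusion holds by (\ref{e:compare}).

For (F), suppose that the premises hold and the conclusion fails. Then
$[u]<0$, $[e]\neq0$ and $S$ is defined. By (\ref{e:compare}),
\[
-c^2v(S)\leq\tfrac32e^2,\qquad c^2q^2-c^2u\,v(S)\leq\tfrac32e^2 .
\]
Since $-1\leq u<0$, the first inequality gives $c^2u\,v(S)\leq\frac32e^2$.
Hence $4e^2=c^2q^2\leq3e^2$, a contradiction.

\emph{Completeness.} Let $\Gamma\models u$. Call a sequent $d$
\emph{removable} if, for every sequent $x$, $\Gamma\vdash u\gd(d\gd x)$
implies $\Gamma\vdash u\gd x$. By (C4), $u$ is removable. By (C1)--(C3),
removable sequents are closed under $*$, under multiplication by $\iota$, and
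under $h\mapsto\Delta_h(a,b)$ for arbitrary $a$ and $b$. Thus, if the
precision $e$ is removable, so is the denominator of every expression.

Put $c_0=u$ and $c_{k+1}=c_k^+$. We claim that if $X\lesssim Y$ has an
auxiliary derivation of height at most $k$, then
\[
\Gamma\vdash u\gd J_{c_k}(X,Y)\quad\text{for every removable precision }e .
\]
Here axioms have height one. The claim follows by induction on $k$: apply the
translation of the last step with $c=c_{k-1}$, and then remove $d$.

Take $S$ and $q$ from Lemma \ref{l:aux}, and let $k$ bound the heights of the
two derivations. None of these depends on the precision. We may therefore now
choose $e=\iota(c_k*q)$, which is removable. The claim gives both premises of
(F) with $c=c_k$. Apply (F) and remove $e*d_S$ to obtain
$\Gamma\vdash u\gd u$. Rule (C5) gives $\Gamma\vdash u$.
\end{proof}

\begin{coro}
QCL has a finite complete calculus in the language $\{\neg,\wedge,\sq\}$. Its
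extensions in Section \ref{s:qcltables} and the logics of Section
\ref{s:registers} also have finite complete calculi, each in its own language.
\end{coro}

The same holds for the strong preorder of \cite{DGL}, in which
$\alpha\preceq\beta$ means $\alpha\leq\beta$ together with
$\sq\beta\leq\sq\alpha$. Indeed, $\alpha\leq\beta$ is equivalent in every
realization to $\alpha\alpha\preceq\beta\beta$. Rewrite each rule in this way,
and add the three rules that pass between $\alpha\preceq\beta$ and its two
rewritten components.

\section{Limits of the Axiomatization}\label{s:limits}

\subsection{The Standard Rules Do Not Suffice}

Boolean logic can be presented by finitely many axioms and the following
\emph{standard rules}: reflexivity, transitivity, and the rules that infer
$\neg\beta\leq\neg\alpha$, $\alpha\gamma\leq\beta\gamma$ and
$\gamma\alpha\leq\gamma\beta$ from $\alpha\leq\beta$. We show that QCL cannot.

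The formula $g(x,y,z)=\neg(x\wedge\neg(\neg x\wedge y\wedge z))$ has truth
value $(1-x)(1+xyz)$. For $n\geq3$ and atoms $x_j,z_j$ indexed by
$\mathbb{Z}_n$, put
\[
\Phi_n=\bigwedge_j g(x_j,x_{j+1},z_j),\qquad
\Psi_n=\bigwedge_j g(x_{j+1},x_j,z_j).
\]
For $A,B\subseteq\mathbb{Z}_n$ let
\[
\Pi(A,B)=\prod_{i\in A}(1-x_i)\prod_{j\in B}(1+x_jx_{j+1}z_j).
\]
Both $\Phi_n$ and $\Psi_n$ have truth value
$W_n=\Pi(\mathbb{Z}_n,\mathbb{Z}_n)$, so $\Phi_n\leq\Psi_n$ is valid.

A \emph{scalar term} is built from real variables and the constants
$0,\frac12,1$ by products and the operation $1-x$. It defines a polynomial
with values in $[0,1]$ on the unit cube. An occurrence of a subterm is
\emph{dead} if it lies in a factor of a product whose other factor is the zero
polynomial, and \emph{live} otherwise. Induction on terms gives three facts.
\begin{itemize}
\item[(a)] A term with a nonconstant polynomial takes values in $(0,1)$ on the
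open cube.
\item[(b)] The degree in a variable is the number of its live occurrences,
where the zero polynomial has degree $0$.
\item[(c)] A term depends affinely on the value at any one occurrence. The
slope is a nonzero polynomial exactly when the occurrence is live.
\end{itemize}
A \emph{fork} is a live occurrence of a product in which the polynomial of
each factor depends on some $z_j$. The two factors are its \emph{branches}.

\begin{lem}\label{l:orient}
A scalar term with polynomial $W_n$ has a fork. There is
$\epsilon\in\{0,1\}$ such that each of its branches has polynomial
$\Pi(B+\epsilon,B)$ for some nonempty $B\subsetneq\mathbb{Z}_n$.
\end{lem}

\begin{proof}
We prove the following by induction on a term $w$. If $w$ or $1-w$ has
polynomial $\Pi(A,B)$, then there is an injection $\pi:B\to A$ with
$\pi(j)\in\{j,j+1\}$ such that each branch of $w$ has polynomial
$\Pi(A',B')$, where
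\[
\emptyset\neq B'\subsetneq B,\qquad
\pi(B')\subseteq A'\subseteq A\setminus\pi(B\setminus B').
\]
If $B$ is empty there are no forks, so assume that it is not. Then $A$ is
nonempty, since $\Pi(A,B)\leq1$ on the cube, and $w$ is not a variable or a
constant. If $w=1-w_1$, or $w$ is a product of $w_1$ and a term with
polynomial $1$, apply the hypothesis to $w_1$. There remain two cases with
$w=w_1w_2$.

Suppose that $w=\Pi(A,B)$. At the origin $w=1$, so both factors equal $1$
there. The displayed factors of $\Pi(A,B)$ are irreducible. Hence
$w_i=\Pi(A_i,B_i)$, where $A=A_1\sqcup A_2$ and $B=B_1\sqcup B_2$. The union
of the injections for $w_1$ and $w_2$ has the required properties.

Suppose that $w=1-\Pi(A,B)$. When all variables equal $1$, both factors equal
$1$. As neither is the polynomial $1$, neither is constant. Choose $j\in B$
and put $\Pi_0=\Pi(A,B\setminus\{j\})$. Then
\[
w=(1-\Pi_0)-\Pi_0x_jx_{j+1}z_j .
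\]
One factor does not involve $z_j$. It divides both $1-\Pi_0$ and
$\Pi_0x_jx_{j+1}$, so it divides $x_jx_{j+1}$. Thus $x_i$ divides $w$ for some
$i\in\{j,j+1\}$. So $\Pi(A,B)=1$ whenever $x_i=0$, which forces $A=\{i\}$ and
$B\subseteq\{i-1,i\}$. If $B$ had two elements, then setting $x_i=\frac12$ and
the other variables to $1$ would give $\Pi(A,B)=9/8$. Hence $B=\{j\}$, there
is no fork, and we set $\pi(j)=i$.

For $W_n$, the map $\pi$ is a bijection of $\mathbb{Z}_n$. If $\pi(j)=j+1$,
then $\pi(j+1)=j+2$, so $\pi$ is the identity or the shift. Also
$A'=\pi(B')$ for each branch. Finally, the least subterm containing the live
occurrences of $z_0$ and $z_1$ is a fork.
\end{proof}

Call $\epsilon$ the \emph{orientation} of the term. Any one branch determines
it, because $B\neq B+1$ for nonempty proper $B$.

\begin{theo}\label{t:nobasis}
Let $\Lambda$ be a set of valid sequents of QCL, with or without $H$ and
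$\mathbf{f}$, each containing at most $k\geq1$ atoms. If $n>3k$, then
$\Phi_n\leq\Psi_n$ is not derivable from the substitution instances of
$\Lambda$ by the standard rules.
\end{theo}

\begin{proof}
Regard the at most three table entries of each atom as real variables, called
its \emph{coordinates}. Section \ref{s:qcltables} translates each table entry
of a formula into a scalar term in the coordinates, and the translation
commutes with substitution. Since the set of tables has interior points, the
truth values of a formula determine its polynomial.

A derivation gives a chain of formulas from $\Phi_n$ to $\Psi_n$ with
nondecreasing truth values. Consecutive members have the forms $C[\sigma l]$
and $C[\sigma r]$, in some order. Here $l\leq r$ belongs to $\Lambda$,
$\sigma$ is a substitution, and only $\wedge$ and $\neg$ occur above the hole
of $C$. All members of the chain have polynomial $W_n$. The formulas $\Phi_n$
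and $\Psi_n$ have orientations $0$ and $1$. It is therefore enough to show
that each step preserves orientation. We work with the scalar translations.

If the hole is dead, it lies in a product that is zero in both terms. Such a
product contains no fork, so the two terms have the same branch polynomials.
If the hole is live, then $\sigma l$ and $\sigma r$ have the same polynomial,
by (c). A fork outside the hole then has the same branch polynomials in both
terms.

It remains to treat the case where all forks of $C[\sigma l]$ lie in
$\sigma l$. Then the live occurrences of all $n$ variables $z_j$ lie there
too. Since $l$ has at most $3k<n$ coordinates, some coordinate $y$ has an
occurrence in $l$ at which $\sigma y$ is live and depends on two of the $z_j$.
Thus $\sigma y$ contains a fork. By (b), no other occurrence of $y$ in $l$
becomes live. By (c), the derivative $\partial l/\partial y$, evaluated at
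$\sigma$, is a nonzero polynomial.

Let $y$ be a coordinate of the atom $q$, and take any realization in which all
atoms have interior tables. The formula $\sigma q$ is a string of unary
connectives applied to an atom or to a conjunction with nonconstant truth
value. Its table is therefore interior, by (a) in the second case. So $y$ can
be varied in both directions while the other coordinates of $l$ and $r$ stay
fixed. The function $r-l$ is nonnegative under this variation, and it vanishes
at the starting point. Hence $\partial r/\partial y=\partial l/\partial y$
there.

It follows that $\partial r/\partial y$, evaluated at $\sigma$, is also a
nonzero polynomial. By (c), some occurrence of $\sigma y$ in $\sigma r$ is
live. The fork in $\sigma y$ is thus a fork of both terms, and their
orientations agree.
\end{proof}

Equational derivations give chains of the same kind, so we also obtain the
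following.

\begin{coro}
The identities of the algebra $([0,1],\,xy,\,1-x)$, with or without the
constants $0,\frac12,1$, have no basis in finitely many variables.
\end{coro}

\subsection{A Scheme with No Finite Calculus}

Consider all density operators on $\mathbb{C}^3$, with no gates and with the
two readings $P=|0\rangle\langle0|$ and $Q=|+\rangle\langle+|$, where
$|+\rangle=(|0\rangle+|1\rangle)/\sqrt2$. The pairs
$(x,y)=(\Tr(\rho P),\Tr(\rho Q))$ form the convex hull $\mathcal{K}$ of the
disk (\ref{e:disk}) and the origin. This is the union of the disk and the
square $[0,\frac12]^2$. In particular, the two quantities
\[
\xi=x-\tfrac12,\qquad \zeta=\tfrac14-x(1-x)-y(1-y)
\]
are never both positive on $\mathcal{K}$, since the disk is given by
$\zeta\leq0$.

The next proof combines two known tools. One is a fan of orderings, used in
real algebraic geometry to detect sets that are not basic \cite{ABR}. The
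other is a random system of constraints that is locally consistent and
globally inconsistent, as in \cite{CS}.

\begin{theo}\label{t:qutrit}
The logic of this scheme has no finite complete calculus.
\end{theo}

\begin{proof}
Consider a calculus in which every rule has at most $n\geq1$ state atoms. We
construct a finite $\Gamma$ and a sequent $u$ with $\Gamma\models u$ and
$\Gamma\nvdash u$.

\emph{Step 1.} For large $k$ there are monomials $m_j,m'_j$, $1\leq j\leq3k$,
each of the form $\pm\prod_{i\in A}\tau_i$ with $A\subseteq\{1,\dots,k\}$,
such that:
\begin{itemize}
\item[(i)] For all nonzero real $\tau_1,\dots,\tau_k$, there is a $j$ with
$m_j>0$ and $m'_j>0$.
\item[(ii)] Any $2n$ of the $6k$ exponent vectors are linearly independent
over $\mathbb{F}_2$.
\end{itemize}
To see this, choose all signs and subsets independently and uniformly. By a
union bound, (i) fails with probability at most $2^k(3/4)^{3k}=(27/32)^k$, and
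(ii) with probability at most $(6k+1)^{2n}2^{-k}$. Both bounds tend to zero.

\emph{Step 2.} Take formula atoms $t_i,w_j$ and state atoms $\rho_j$. Put
$x_j=P(\rho_j)$ and $y_j=Q(\rho_j)$, and form the sequents
\[
\tau_i=(\iota,t_i),\qquad \xi_j=(\iota,x_j),\qquad
\zeta_j=\bigl(\neg(\iota\iota),\ \neg(x_j\,\neg x_j)\,\neg w_j\bigr).
\]
Read $m_j$ and $m'_j$ as sequents, using $*$ for products. For each $j$, let
$\Gamma$ contain $m_j*\xi_j$, $m'_j*\zeta_j$, and the two sequents that
express
\begin{equation}\label{e:w}
w_j\bigl(1-x_j(1-x_j)\bigr)=y_j(1-y_j).
\end{equation}
Under (\ref{e:w}), the value of $\zeta_j$ is $\zeta(x_j,y_j)$. Let $b$ be the
$*$-product of all the $\tau_i$, $\xi_j$ and $\zeta_j$, and let $u=-(b^2)$. If
$\Gamma$ holds and $[b]\neq0$, then (i) gives a $j$ for which $\xi_j$ and
$\zeta_j$ are both positive. This is impossible, so $\Gamma\models u$.

\emph{Step 3.} Now treat the $\tau_i$ as real variables and put
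\[
t_i=\tfrac12+\tau_i,\qquad x_j=\frac12+\frac{m_j}{1+m_j^2},\qquad
y_j^0=\frac{m_j^2}{1+m_j^2},\qquad y_j=y_j^0-m_j^2m'_j .
\]
Define $w_j$ by (\ref{e:w}), and give all other atoms fixed values. Every
formula and sequent then has a rational function as its value.

By (ii), no monomial is constant. So for small nonzero $\tau_i$ all formulas
have values in $[0,1]$. The value of $\xi_j$ has the sign of $m_j$. Since
$\xi_j^2=y_j^0(1-y_j^0)$, we have
\[
\zeta_j=m_j^2m'_j(1-y_j^0-y_j),
\]
which has the sign of $m'_j$. Hence $(x_j,y_j)$ lies in the square if
$m_j<0$, and in the disk if $m'_j<0$.

Fix positive reals $\lambda_1,\dots,\lambda_k$ that are linearly independent
over $\mathbb{Q}$. Put $\tau_i=(-1)^{\epsilon_i}\delta^{\lambda_i}$, with
$\epsilon\in\mathbb{F}_2^k$ and $\delta>0$. As $\delta\to0$, each nonzero
polynomial has a single dominant monomial. So the eventual sign of a nonzero
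rational function is $(-1)^{\ell(\epsilon)}$ for an affine function $\ell$ on
$\mathbb{F}_2^k$. Call a sequent \emph{good} if its value is nonnegative for
all $\epsilon$ and all sufficiently small $\delta$. The members of $\Gamma$
are good, and $u$ is not.

\emph{Step 4.} We show that every instance of a rule preserves goodness. The
state atoms of the rule are replaced by at most $n$ of the $\rho_j$, and
possibly by other state atoms. Let $E$ be the set of $\epsilon$ for which each
of these indices $j$ has $m_j<0$ or $m'_j<0$.

For $\epsilon\in E$ and small $\delta$, the corresponding pairs $(x_j,y_j)$
come from actual states. Assign these states to the state atoms of the rule.
Assign to each formula atom of the rule the value in $[0,1]$ of the formula
that replaces it. This is a realization. If the premises of the instance are
good, soundness shows that the value of its conclusion is nonnegative.

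Suppose that this value is not identically zero. Its affine function $\ell$
then vanishes on $E$. By (ii), in suitable affine coordinates $E$ is a product
of three-point subsets of $\mathbb{F}_2^2$ and a full vector space. Its affine
span is therefore $\mathbb{F}_2^k$, so $\ell=0$. In either case the conclusion
is good. Hence $\Gamma\nvdash u$.
\end{proof}

The example depends on both non-commutativity and incomplete information. With
commuting readings and no gates, the tables form a polytope whose vertices
have entries $0$ and $1$, and Theorem \ref{t:main} applies. It also applies
once $P$ and $Q$ are extended to a tomographically complete set, as in Section
\ref{s:registers}.

\section{Conclusions}\label{s:concl}

Quantum computational logic is finitely axiomatizable in its original language
and for its original semantics. The same calculus, with one rule for each law
of the truth tables, gives completeness theorems for the schemes of
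\cite{HSFP} on finite lattices and on tomographically complete algebraic
registers. Rules beyond the standard ones are necessary for QCL, and some
finite-dimensional schemes have no finite complete calculus.

Two questions remain. Our rules are explicit but long once the abbreviations
are expanded, and a shorter calculus would be useful. Also, the calculus for a
scheme depends on its register and gates. We do not obtain a single calculus
for registers of all sizes, or for infinite-dimensional factors.

\end{document}
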